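\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IS}{\mathcal{IS}}
\newcommand{\Id}{\mathcal{I}^{*}}
\newcommand{\PId}{\mathcal{PI}^{*}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of two Schur-Weyl dualities]
{A short proof of the Schur-Weyl dualities for symmetric inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two Schur-Weyl dualities of Kudryavtseva and Mazorchuk by
sorting the standard basis of the tensor space by image and by kernel.
The proof quotes no result from representation theory and works over
every non-zero commutative ring.
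\end{abstract}
\maketitle

\section{Introduction and description of results}\label{s1}

Two commuting actions on a module are said to be in {\em Schur-Weyl duality}
if each of them spans the centralizer of the other. The name comes from the
actions of $\mathbf{GL}(n)$ and $S_k$ on $V^{\otimes k}$, where
$V=\mathbb{C}^n$, see \cite{We}. Jones \cite{Jo} and Martin \cite{Ma} found
that the partner of the group $S_n$ of permutation matrices is the partition
algebra. Solomon \cite{So} found that the partner of $\mathbf{GL}(n)$ on
$(V\oplus\mathbb{C})^{\otimes k}$ is the {\em symmetric inverse semigroup}
$\IS_k$, or {\em rook monoid}.

Kudryavtseva and Mazorchuk \cite{KM} discovered two dualities in which both
partners are inverse semigroups. On $V^{\otimes k}$ the partner of $\IS_n$ is
the {\em dual symmetric inverse semigroup} $\Id_k$ of \cite{FL}, and on
$(V\oplus\mathbb{C})^{\otimes k}$ it is the semigroup $\PId_k$ of \cite{KMl}.
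They also determined when these semigroups and their algebras act faithfully.
For later work based on these results see \cite{MiS,MaS,OWZ}.

The proof in \cite{KM} treats the two centralizers differently. For one of
them it starts from the Jones--Martin duality and eliminates the linear
combinations of partitions which fail to commute with an additional generator
of $\IS_n$. For the other it invokes the semisimplicity of $\mathbb{C}[\IS_n]$
and the double centralizer theorem. The discussion of faithfulness draws on the
decomposition of $V^{\otimes k}$ into simple $S_n$-modules, and the second
duality rests on Grood's duality for the rook partition algebra \cite{Gr}.

The purpose of this note is to give a proof which needs none of these inputs.
The standard basis of $V^{\otimes k}$ is indexed by the maps from a $k$-set to
an $n$-set. The idempotents of $\IS_n$ detect the image of such a map, and
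$\Id_k$ is transitive on the maps with a given image. The idempotents of
$\Id_k$ detect the kernel, and $\IS_n$ is transitive on the maps with a given
kernel. These facts yield both centralizers through one symmetric argument of a
few lines (Lemma~\ref{lem2}). No division occurs, so all statements hold over
any non-zero commutative ring, even when the algebras are not semisimple.

Section~\ref{s2} proves all seven parts of \cite[Theorem~1]{KM}.
Section~\ref{s3} obtains all of \cite[Theorem~2]{KM} by adding a base point.
Section~\ref{s4}, which is not needed for either proof, shows that the same
test decides duality for any two commuting inverse monoids of partial
bijections of a finite set.

Several ingredients come from earlier work. The projections \eqref{proj} are
the M\"obius idempotents used by Solomon \cite{So} and Steinberg \cite{St},
written as products. Sorting by kernel is the combinatorial counterpart of the
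Stirling numbers in Solomon's decomposition of $V^{\otimes k}$, see
\cite[Example~3.18]{So}. Lemma~\ref{lem2} is modelled on the textbook proof
that the left and right regular representations centralize each other. The test
vectors which establish faithfulness are those of \cite{KM}. The base point
description of $\PId_k$ goes back to \cite{KMl}, and the second duality appears
in this form, over $\mathbb{C}$, in \cite{MiS}. Related results are the duality
for partition algebras over commutative rings \cite{BDM} and the duality for
finite matrix monoids \cite[Section~6]{HSZ}. The contribution of this note is
the direct derivation of both centralizers, which I have not found in the
literature.

Below, $R$ is a commutative ring with $1\neq 0$, and $n,k\geq 1$. The setting
of \cite{KM} is $R=\mathbb{C}$. We write $R[S]$ for the algebra of a monoid
$S$, and $\overline{R[\IS_n]}$ for the quotient of $R[\IS_n]$ by the span of
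the empty map.

\section{The duality between $\IS_n$ and $\Id_k$}\label{s2}

Put $\bN=\{1,\dots,n\}$, $\bK=\{1,\dots,k\}$ and $\bK'=\{1',\dots,k'\}$.
The monoid $\IS_n$ consists of the injective maps $\sigma:\dom\sigma\to\bN$
with $\dom\sigma\subseteq\bN$, composed as partial maps. The monoid $\Id_k$
consists of the partitions of $\bK\cup\bK'$ in which every block meets both the
upper row $\bK$ and the lower row $\bK'$. To compute $\alpha\beta$, glue the
lower row of $\alpha$ to the upper row of $\beta$, form the connected
components, and erase the middle row. Each of these components meets all three
rows. The identity of $\Id_k$ has the blocks $\{a,a'\}$.

Let $V=R^n$, with basis $e_1,\dots,e_n$. A {\em word} is a map $f:\bK\to\bN$.
Its {\em kernel} $\ker f$ is the equivalence relation $f(a)=f(b)$ on $\bK$.
The vectors $v_f=e_{f(1)}\otimes\dots\otimes e_{f(k)}$ form a basis of
$V^{\otimes k}$, and the diagonal action of $\IS_n$ is
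\begin{equation}\label{left}
\sigma v_f=
\begin{cases}
v_{\sigma\circ f},& \im f\subseteq\dom\sigma;\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The empty map acts as zero, so $\overline{R[\IS_n]}$ acts as well.

A pair of words $(f,g)$ colours $\bK\cup\bK'$: the point $a$ gets the colour
$f(a)$, and $a'$ gets the colour $g(a)$. Call $(f,g)$ an
{\em $\alpha$-colouring} if each block of $\alpha\in\Id_k$ is monochrome.
Since every block meets both rows, $g$ is then determined by $f$ and $\alpha$,
and $\im g=\im f$. Set
\begin{equation}\label{right}
v_f\alpha=
\begin{cases}
v_g,& (f,g)\text{ is an $\alpha$-colouring};\\
0,&\text{there is no such $g$.}
\end{cases}
\end{equation}
Colouring whole components shows that $(f,h)$ is an $\alpha\beta$-colouring
exactly when, for some $g$, the pair $(f,g)$ is an $\alpha$-colouring and
$(g,h)$ is a $\beta$-colouring. Thus \eqref{right} is a right action. It is the
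action considered in \cite{KM}.

\begin{theorem}\label{thm1}
Let $A$ and $B$ be the subalgebras of $\End_R(V^{\otimes k})$ spanned by the
operators from $\IS_n$ and $\Id_k$, respectively.
\begin{enumerate}[(i)]
\item Every element of $A$ commutes with every element of $B$.
\item $\End_{A}(V^{\otimes k})=B$.
\item $\End_{B}(V^{\otimes k})=A$.
\item The monoid $\IS_n$ acts faithfully.
\item The monoid $\Id_k$ acts faithfully exactly when $n\geq 2$ or $k=1$.
\item The algebra $\overline{R[\IS_n]}$ acts faithfully exactly when $k\geq n$.
\item The algebra $R[\Id_k]$ acts faithfully exactly when $k\leq n$.
\end{enumerate}
\end{theorem}

For a subset $Y$ of a basis $X$ of a free module, let $\pi_Y$ be the linear
operator which fixes the elements of $Y$ and kills those of $X\setminus Y$.

\begin{lemma}\label{lem2}
Let $W$ be a free $R$-module with a finite basis $X$, and let $A$ and $B$ be
subalgebras of $\End_R(W)$ which commute with each other. Suppose that $X$ has
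partitions $\mathcal{Y}$ and $\mathcal{Z}$ such that
\begin{enumerate}[(a)]
\item $\pi_Y\in A$ and $Y\subseteq By$ whenever $y\in Y\in\mathcal{Y}$;
\item $\pi_Z\in B$ and $Z\subseteq Az$ whenever $z\in Z\in\mathcal{Z}$.
\end{enumerate}
Then $\End_A(W)=B$ and $\End_B(W)=A$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that any $\varphi\in\End_A(W)$ lies in $B$.
Take $z\in Z\in\mathcal{Z}$, and let $Y\in\mathcal{Y}$ contain $z$. By (a),
\begin{displaymath}
\varphi(z)=\varphi\pi_Y(z)=\pi_Y\varphi(z)\in\operatorname{span}Y\subseteq Bz,
\end{displaymath}
so $\varphi(z)=b(z)$ for some $b\in B$. The operator $\varphi-b$ commutes with
$A$ and kills $z$, so it kills $Az\supseteq Z$. Hence
$\varphi\pi_Z=b\pi_Z\in B$, and $\varphi=\sum_{Z}\varphi\pi_Z\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) When the result is non-zero, $\alpha\in\Id_k$ preserves the image of a word
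and $\sigma\in\IS_n$ preserves its kernel. Therefore both $\sigma(v_f\alpha)$
and $(\sigma v_f)\alpha$ vanish unless $\im f\subseteq\dom\sigma$ and $f$ is
constant on the upper part of each block of $\alpha$. In the remaining case
there is an $\alpha$-colouring $(f,g)$. Then $(\sigma\circ f,\sigma\circ g)$ is
one too, and both vectors equal $v_{\sigma\circ g}$.

(ii), (iii) Apply Lemma~\ref{lem2}, letting $\mathcal{Y}$ sort the vectors
$v_f$ by $\im f$ and $\mathcal{Z}$ sort them by $\ker f$. If $\im f=\im g$,
the colour classes of $(f,g)$ form an element $\alpha\in\Id_k$, and
$v_f\alpha=v_g$. If $\ker f=\ker g$, the rule $f(a)\mapsto g(a)$ defines an
element $\sigma\in\IS_n$, and $\sigma v_f=v_g$. This gives the inclusions in
(a) and (b).

It remains to find the projections. For $i\in\bN$ let $\varepsilon_i\in\IS_n$
be the identity map of $\bN\setminus\{i\}$. It fixes $v_f$ if $i\notin\im f$
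and kills it otherwise. For $a<b$ in $\bK$ let $\eta_{ab}\in\Id_k$ be obtained
from the identity by merging $\{a,a'\}$ with $\{b,b'\}$. It fixes $v_f$ if
$f(a)=f(b)$ and kills it otherwise. So, if $Y\in\mathcal{Y}$ and
$Z\in\mathcal{Z}$ are the classes of $v_f$, then as operators
\begin{equation}\label{proj}
\begin{split}
\pi_Y&=\prod_{i\notin\im f}\varepsilon_i
\prod_{i\in\im f}(1-\varepsilon_i)\in A,\\
\pi_Z&=\prod_{\substack{a<b\\ f(a)=f(b)}}\eta_{ab}
\prod_{\substack{a<b\\ f(a)\neq f(b)}}(1-\eta_{ab})\in B.
\end{split}
\end{equation}

(iv) One reads off $\sigma$ from its action on the constant words.

(v) The operator of $\alpha$ determines the set of $\alpha$-colourings. For
$n\geq 2$ this set determines $\alpha$, since any two different blocks receive
different colours in some $\alpha$-colouring. For $n=1$ every $\alpha$ acts as
the identity, and $\Id_k$ is trivial only for $k=1$.

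(vi), (vii) Consider the elements
\begin{equation}\label{kill}
\prod_{i\in\bN}(1-\varepsilon_i)\in\overline{R[\IS_n]}
\qquad\text{and}\qquad
\prod_{a<b}(1-\eta_{ab})\in R[\Id_k].
\end{equation}
In each of them the identity has coefficient $1$, because a product which
begins with an idempotent $e\neq 1$ cannot equal $1$. So both are non-zero. The
first kills $v_f$ unless $f$ is surjective, and hence acts as zero if $k<n$.
The second kills $v_f$ unless $f$ is injective, and hence acts as zero if
$k>n$.

Let $k\geq n$, and let $u=\sum c_\tau\tau\neq 0$ be a combination of non-empty
maps. Choose $\sigma$ with $c_\sigma\neq 0$ and $|\dom\sigma|$ maximal, and a
word $f$ with $\im f=\dom\sigma$. We have $\tau v_f=v_{\sigma\circ f}$ only if
$\tau$ extends $\sigma$. So $v_{\sigma\circ f}$ has coefficient
$c_\sigma\neq 0$ in $uv_f$.

Let $k\leq n$, and let $u=\sum c_\beta\beta\neq 0$ lie in $R[\Id_k]$. Choose
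$\alpha$ with $c_\alpha\neq 0$ and with the largest number of blocks. This
number is at most $k\leq n$, so some $\alpha$-colouring $(f,g)$ gives all
blocks different colours. We have $v_f\beta=v_g$ only if $\beta$ refines
$\alpha$. So $v_g$ has coefficient $c_\alpha\neq 0$ in $v_fu$.
\end{proof}

The first element in \eqref{kill} also repairs a small gap. The arXiv version
of \cite{KM} derives the case $k<n$ of (vi) from the assertion that
$\mathbb{C}[S_n]$ does not act faithfully. For $k=n-1$ it does act faithfully,
since the $S_n$-orbit of $e_1\otimes\dots\otimes e_{n-1}$ consists of $n!$
basis vectors.

\section{The duality between $\IS_n$ and $\PId_k$}\label{s3}

Put $\bN_0=\bN\cup\{0\}$ and $U=V\oplus Re_0$, where every element of $\IS_n$
fixes $e_0$. Then $\IS_n$ acts diagonally on $U^{\otimes k}$, which has a basis
of vectors $v_f$ indexed by the words $f:\bK\to\bN_0$.

An element of $\PId_k$ is a partition of a subset of $\bK\cup\bK'$, possibly
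empty, in which every block meets both rows. The points outside this subset
will be called {\em uncovered}. Products are computed as in $\Id_k$, except
that a component is discarded if it contains an uncovered point of either
factor. The right action on $U^{\otimes k}$ is given by \eqref{right}, where an
$\alpha$-colouring must now also give the colour $0$ to all uncovered points.

To bring this into the setting of Section~\ref{s2}, put $\bK_0=\bK\cup\{0\}$.
Extend each word by $f(0)=0$ and each $\sigma\in\IS_n$ by $\sigma(0)=0$. Add to
each $\alpha\in\PId_k$ one block, made of $0$, $0'$ and all uncovered points.
This identifies
\begin{itemize}
\item $U^{\otimes k}$ with the span of the $v_f$ for {\em pointed} words, that
is, maps $f:\bK_0\to\bN_0$ with $f(0)=0$;
\item $\IS_n$ with the submonoid $S\subseteq\IS_{n+1}$ of partial injections of
$\bN_0$ which fix $0$;
\item $\PId_k$ with the submonoid $T\subseteq\Id_{k+1}$ of partitions of
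$\bK_0\cup\bK_0'$ in which $0$ and $0'$ share a block.
\end{itemize}
The last identification respects products, since the discarded components are
exactly those which become joined to $0$. The two actions are now restrictions
of \eqref{left} and \eqref{right}, taken for the sets $\bN_0$ and $\bK_0$.

\begin{theorem}\label{thm3}
Let $A$ and $B$ be the subalgebras of $\End_R(U^{\otimes k})$ spanned by the
operators from $\IS_n$ and $\PId_k$, respectively.
\begin{enumerate}[(i)]
\item Every element of $A$ commutes with every element of $B$.
\item $\End_{A}(U^{\otimes k})=B$.
\item $\End_{B}(U^{\otimes k})=A$.
\item The monoid $\IS_n$ acts faithfully.
\item The monoid $\PId_k$ acts faithfully.
\item The algebra $R[\IS_n]$ acts faithfully exactly when $k\geq n$.
\item The algebra $R[\PId_k]$ acts faithfully exactly when $k\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This is inherited from Theorem~\ref{thm1}(i).

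(ii), (iii) Sort the pointed words by image and by kernel. For pointed $f$ and
$g$, the elements $\alpha$ and $\sigma$ used above to carry $v_f$ to $v_g$ lie
in $T$ and $S$, respectively. Moreover, $\eta_{ab}\in T$ for all $a<b$ in
$\bK_0$, and $\varepsilon_i\in S$ for all $i\neq 0$. The factor
$1-\varepsilon_0$ may be dropped from \eqref{proj}, as it fixes $v_f$ for every
pointed $f$. So Lemma~\ref{lem2} applies.

(iv) The action is already faithful on $V^{\otimes k}\subseteq U^{\otimes k}$.

(v) Of two different blocks of $\alpha\in T$, at least one does not contain
$0$. Give it the colour $1$, and give all other points the colour $0$. Thus the
$\alpha$-colourings by pointed words separate the blocks, and so they determine
$\alpha$.

(vi), (vii) Form the products \eqref{kill} in $R[S]$ and $R[T]$, with $i$
running over $\bN$ and $a<b$ over $\bK_0$. In both the identity has coefficient
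$1$. If $k<n$, every pointed word misses some $i\in\bN$, so the first acts as
zero. If $k>n$, no pointed word is injective, so the second acts as zero.

For the converse statements, the last two paragraphs of the proof of
Theorem~\ref{thm1} apply once we know that their test words can be chosen
pointed. If $k\geq n$, then the domain of every $\sigma\in S$ is the image of a
pointed word. This includes the domain $\{0\}$, which is why no quotient is
taken in (vi). If $k\leq n$, then $\alpha\in T$ has at most $k+1\leq n+1$
blocks. They can be given different colours from $\bN_0$, with the colour $0$
on the block of $0$.
\end{proof}

\section{A criterion for inverse monoids of partial bijections}\label{s4}

Let $X$ be a finite set. Let $S$ and $T$ be monoids of partial bijections of
$X$, each containing the identity map and closed under inversion, such that
$st=ts$ for all $s\in S$ and $t\in T$. They act on the free module $RX$, a
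partial bijection killing the points outside its domain. Write $x\sim_S y$ if
$x$ and $y$ lie in the domains of the same elements of $S$, and define $\sim_T$
likewise. In Section~\ref{s2} these relations say that two words determine the
same subset of $\bN$ and the same quotient of $\bK$, respectively. This is
where the categorical duality between $\IS_n$ and $\Id_k$ enters the proof.

\begin{proposition}\label{prop4}
The spans of $S$ and $T$ in $\End_R(RX)$ are each other's centralizers if and
only if the following hold for all $x,y\in X$:
\begin{enumerate}[(i)]
\item if $x\sim_S y$, then $y=t(x)$ for some $t\in T$;
\item if $x\sim_T y$, then $y=s(x)$ for some $s\in S$.
\end{enumerate}
In particular, this property does not depend on $R$.
\end{proposition}

\begin{proof}
The element $s^{-1}s$ acts as $\pi_{\dom s}$, and each $\sim_S$-class $Y$ is an
intersection of such domains and their complements. Hence $\pi_Y$ lies in the
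span of $S$. The same holds for $T$. So (i) and (ii) imply the duality by
Lemma~\ref{lem2}.

Conversely, assume the duality, and let $J$ be the operator sending each
$x\in X$ to the sum of its $\sim_S$-class. Every $s\in S$ preserves $\sim_S$ on
its domain, because for $u\in S$ we have $s(x)\in\dom u$ exactly when
$x\in\dom(us)$. The same is true of $s^{-1}$, and both domains are unions of
classes. So $s$ either kills a class or maps it bijectively onto a class, which
gives $sJ=Js$. Therefore $J$ is a linear combination of elements of $T$. If
$x\sim_S y$, then $y$ has coefficient $1$ in $J(x)$, so $t(x)=y$ for some
$t\in T$. This is (i), and (ii) follows by symmetry.
\end{proof}

\end{document}
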